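\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{A short proof of a path decomposition theorem\\ for $2k$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Gallai asserts that $\lceil n/2\rceil$ paths suffice to decompose any connected graph of order $n$. Botler and Jim\'enez confirmed it for $2k$-regular graphs, $k\geq 3$, that have girth at least $2k-2$ and two disjoint perfect matchings, by finding $n/2$ paths whose lengths lie between $2k-1$ and $2k+1$. We give a short proof of their theorem. We also reprove the result on $(2k-1)$-regular graphs from which they start, so that our only prerequisite is Petersen's $2$-factor theorem.

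\smallskip
\noindent\textbf{Keywords.} Gallai's conjecture, path decomposition, regular graph, girth.
\end{abstract}
\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. To \emph{decompose} a graph is to split it into subgraphs so that each edge lies in exactly one of them. Gallai (see~\cite{Lovasz}) conjectured that a connected graph of order $n$ can always be decomposed into at most $\lceil n/2\rceil$ paths. This is known when all degrees are odd~\cite{Lovasz} and when the maximum degree is at most five~\cite{BP}, but, as far as we know, it is open for regular graphs of larger even degree. For $k\geq 3$, write $\mathcal{G}_k$ for the family of $2k$-regular graphs that contain two disjoint perfect matchings and no cycle with fewer than $2k-2$ edges. Botler and Jim\'enez settled the conjecture for this family.

\begin{theorem}[Botler and Jim\'enez~\cite{BJ}]\label{theo:gallai}
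A graph of order $n$ in $\mathcal{G}_k$ can be decomposed into $n/2$ paths.
\end{theorem}

One may also try to control the \emph{lengths} of the paths, that is, their numbers of edges; see~\cite{FGK,Kotzig,KL} for results of this kind on regular graphs. The main theorem of~\cite{BJ} does so, and our purpose is to give it a short proof.

\begin{theorem}[Botler and Jim\'enez~\cite{BJ}]\label{theo:main}
Each graph in $\mathcal{G}_k$ can be decomposed into paths of lengths $2k-1$, $2k$ and $2k+1$, with as many paths of length $2k-1$ as of length $2k+1$.
\end{theorem}

Since a $2k$-regular graph of order $n$ has $kn$ edges, Theorem~\ref{theo:gallai} is a consequence of Theorem~\ref{theo:main}. The proof in~\cite{BJ} takes the following result as given.

\begin{theorem}[Botler, Mota, Oshiro and Wakabayashi~\cite{BMOW,BMW}]\label{theo:odd}
For $k\geq 3$, a $(2k-1)$-regular graph with a perfect matching and girth at least $2k-2$ can be decomposed into paths of length $2k-1$.
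\end{theorem}

Our first move is that of Botler and Jim\'enez: delete a perfect matching, apply Theorem~\ref{theo:odd}, and form the closed trails that alternate between the paths and the matching edges. They then cut these trails into paths, and afterwards remove the trails that are cycles of length $2k$. This requires a balance condition at the vertices, a classification of the ways in which two consecutive paths can intersect, and four lemmas on the union of a cycle with a path or another cycle.

We proceed in the opposite order, and we forget that the connecting edges form a matching. The cycles are absorbed while all paths still have length $2k-1$, and the connecting edges are then removed one at a time. Each step rests on one short lemma, and no balance condition is needed. Lemma~\ref{lem:insert} below is a variant of \cite[Lemma~3.6]{BJ}, and Lemma~\ref{lem:edge} takes the place of \cite[Lemma~2.6]{BJ}. (Our comparisons and numbering refer to the arXiv version of~\cite{BJ}.) The rotation of a path used in Lemma~\ref{lem:edge} is a standard device, found in~\cite{Lovasz} and also in~\cite{BJ}.

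\subsection{Organization of the paper}
In Section~\ref{sec:necklaces} we decompose the graph into alternating closed trails, none of which is a cycle of length $2k$. In Section~\ref{sec:paths} we cut them into paths, which proves Theorem~\ref{theo:main}. A reader willing to quote Theorem~\ref{theo:odd}, as is done in~\cite{BJ}, may stop there. Section~\ref{sec:odd} derives Theorem~\ref{theo:odd} from Petersen's theorem and so makes the paper self-contained.

\section{Decomposing into necklaces}\label{sec:necklaces}

From now on $k\geq 3$ is fixed, and all paths, cycles and trails lie in a graph of girth at least $2k-2$. A \emph{trail} is a walk that repeats no edge.

\begin{definition}
A \emph{necklace of size $r$} is a closed trail $P_1e_1P_2e_2\cdots P_re_r$ in which each $P_i$ is a path of length $2k-1$ and each $e_i$ is an edge. The paths $P_i$ are its \emph{beads}.
\end{definition}

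Different beads may share vertices, including end vertices. Every vertex of a necklace lies on a bead, and a necklace of size $1$ is a cycle of length $2k$. The goal of this section is to avoid such cycles.

\begin{theorem}\label{theo:necklaces}
Each graph in $\mathcal{G}_k$ can be decomposed into necklaces of size at least $2$.
\end{theorem}

\subsection{Two tools}
In a decomposition into trails, a vertex of odd degree is an end of some trail that is not closed. Counting ends gives the following.

\begin{observation}\label{obs:parity}
If a graph of order $n$ with all degrees odd is decomposed into $n/2$ trails, then none of them is closed and each vertex is an end of exactly one of them.
\end{observation}

The second tool inserts a cycle into a bead.

\begin{lemma}\label{lem:insert}
Let $P$ be a path of length $2k-1$, and let $C$ be a cycle of length $2k$ that shares a vertex, but no edge, with $P$. Then $P\cup C$ can be traversed as a trail $P'eP''$ with the same ends as $P$, where $P'$ and $P''$ are paths of length $2k-1$ and $e$ is an edge.
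\end{lemma}

\begin{proof}
Write $P=p_0\cdots p_{2k-1}$. Among the common vertices of $P$ and $C$, take one that is closest along $P$ to an end of $P$. By symmetry it is $p_i$ with $i\leq k-1$, and all common vertices are among $p_i,\ldots,p_{2k-1-i}$. Write $C=y_0y_1\cdots y_{2k-1}y_0$ with $y_0=p_i$, choosing the direction so that $y_1\neq p_{2k-2}$. Put
\[
P'=p_0\cdots p_i\,y_{2k-1}\cdots y_{i+1},\qquad e=y_{i+1}y_i,\qquad P''=y_i\cdots y_0\,p_{i+1}\cdots p_{2k-1}.
\]
Both $P'$ and $P''$ have length $2k-1$, and $P'$ is a path because $p_0,\ldots,p_{i-1}$ are not on $C$. If $P''$ is not a path, then $y_h=p_j$ for some $1\leq h\leq i<j\leq 2k-1-i$. The closed trail $y_h\cdots y_0\,p_{i+1}\cdots p_j$ contains a cycle, so
\[
2k-2\leq h+j-i\leq j\leq 2k-1-i\leq 2k-2.
\]
Hence $h=i=1$ and $j=2k-2$, contrary to $y_1\neq p_{2k-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:necklaces}}
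Let $G\in\mathcal{G}_k$ have order $n$, and let $M$ be one of two disjoint perfect matchings of $G$. By Theorem~\ref{theo:odd}, $G-M$ decomposes into $n/2$ paths of length $2k-1$. Each vertex is an end of exactly one of these paths, by Observation~\ref{obs:parity}, and of exactly one edge of $M$. Following paths and edges of $M$ alternately, we decompose $G$ into necklaces.

Now take a decomposition of $G$ into as few necklaces as possible, and suppose that one of them is a cycle $C$ of size $1$. A vertex of $C$ has degree greater than $2$ in $G$, so it lies on a bead $P$ of another necklace. Replacing $P$ by the trail $P'eP''$ of Lemma~\ref{lem:insert} merges the two necklaces into one, a contradiction.\qed

\section{Necklaces into length-constrained paths}\label{sec:paths}

Let $u$ be an end of a path $R$. A \emph{chord of $R$ at $u$} is an edge outside $R$ that joins $u$ to a vertex of $R$. By the girth condition, the other end of a chord is at distance at least $2k-3$ from $u$ along $R$, and the other ends of two chords are at distance at least $2k-4$ from each other along $R$. Thus two chords require $R$ to have length at least $4k-7$, and three require length at least $6k-11$. This gives the following.

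\begin{observation}\label{obs:chords}
A path of length at most $2k$ has at most two chords at each end. If a path $p_0\cdots p_{2k-1}$ has two chords at $p_0$, then $k=3$ and the chords are $p_0p_3$ and $p_0p_5$.
\end{observation}

The next lemma removes the edge between two consecutive paths and keeps their outer ends.

\begin{lemma}\label{lem:edge}
Let $QeP$ be a trail from $s$ to $t$, where $Q$ is a path of length $\ell\in\{2k-1,2k\}$, $e$ is an edge, and $P$ is a path of length $2k-1$. Then $QeP$ decomposes into a path $Q'$ with end $s$ and a path $P'$ with end $t$, whose respective lengths are either $\ell+1$ and $2k-1$, or $\ell$ and $2k$.
\end{lemma}

\begin{proof}
Let $e=vx$, where $Q$ goes from $s$ to $v$ and $P$ goes from $x$ to $t$. If $x\notin V(Q)$, take $Q+e$ and $P$. Otherwise, let $w$ be the vertex that follows $x$ on $Q$. Then
\[
Q^*=Q+xv-xw
\]
is a path from $s$ to $w$ with the same vertices as $Q$. If $v\notin V(P)$, take $Q$ and $P+xv$. If $w\notin V(P)$, take $Q^*$ and $P+xw$.

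It remains to treat the case in which $xv$ and $xw$ are both chords of $P$ at $x$. By Observation~\ref{obs:chords}, we have $k=3$ and $P=xp_1p_2p_3p_4t$ with $\{v,w\}=\{p_3,t\}$. The pairs $(Q,v)$ and $(Q^*,w)$ play symmetric roles, so we may assume that $v=p_3$ and $w=t$. By Observation~\ref{obs:chords} again, $vx$, $vp_2$ and $vp_4$ are not all chords of $Q$ at $v$. Hence $p_2$ or $p_4$ is not on $Q$, and we take
\begin{align*}
Q'&=Q+vp_2, & P'&=p_2\,p_1\,x\,v\,p_4\,t && \text{if } p_2\notin V(Q),\\
Q'&=Q^*+tp_4, & P'&=p_4\,v\,p_2\,p_1\,x\,t && \text{otherwise.}\qedhere
\end{align*}
\end{proof}

We now apply this lemma repeatedly around a necklace.

\begin{lemma}\label{lem:sweep}
A necklace of size $r\geq 2$ decomposes into $r$ paths with lengths in $\{2k-1,2k,2k+1\}$.
\end{lemma}

\begin{proof}
Call a trail $Qe_1P_1\cdots e_jP_j$, with $j\geq 0$, a \emph{string} if $Q$ is a path of length $2k-1$ or $2k$, each $e_i$ is an edge, and each $P_i$ is a path of length $2k-1$. Such a string decomposes into $j+1$ paths with lengths in $\{2k-1,2k,2k+1\}$. This is clear for $j=0$. For $j\geq 1$, apply Lemma~\ref{lem:edge} to $Qe_1P_1$, set $Q'$ aside, and use induction on the string $P'e_2P_2\cdots e_jP_j$.

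Given a necklace $P_1e_1\cdots P_re_r$ with $r\geq 2$, apply Lemma~\ref{lem:edge} to $P_1e_1P_2$. The resulting paths $Q'$ and $P'$ have lengths $2k-1$ and $2k$ in some order. They keep the outer ends of $P_1$ and $P_2$, so the whole necklace can be traversed as the trail $P'e_2P_3\cdots P_re_rQ'$ (which is $P'e_2Q'$ if $r=2$). Read from the end that carries the path of length $2k$, this trail is a string with $r$ paths.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo:main}}]
Apply Lemma~\ref{lem:sweep} to each necklace given by Theorem~\ref{theo:necklaces}. A necklace of size $r$ has $2kr$ edges and yields $r$ paths, so the average length of the paths is $2k$. Therefore the lengths $2k-1$ and $2k+1$ occur equally often.
\end{proof}

\section{Proof of Theorem~\ref{theo:odd}}\label{sec:odd}

We use the theorem of Petersen~\cite{Petersen} that every regular graph of positive even degree decomposes into $2$-factors. Growing trails from a perfect matching along oriented $2$-factors is classical~\cite{FGK,Kotzig}. The idea of repairing them by exchanging end edges, with cyclic arrangements of bad trails as the obstacle, comes from~\cite{BMW}; see also~\cite{BH}. Here we choose the $2$-factors so that the troublesome arrangements do not occur.

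Let $H$ be a $(2k-1)$-regular graph of order $n$ and girth at least $2k-2$, with a perfect matching $N$. Decompose $H-N$ into $2$-factors $F_1,\ldots,F_{k-1}$, and make each of their cycles a directed cycle. Call the arcs of $F_{k-2}$ \emph{red} and those of $F_{k-1}$ \emph{blue}.

Extend each edge of $N$ at both ends by following an arc of $F_1$, then an arc of $F_2$, and so on up to $F_{k-2}$. We obtain $n/2$ trails of length $2k-3$, called \emph{cores}, which decompose $H-F_{k-1}$. They are paths by the girth condition. Each vertex $v$ is an end of exactly one core, and this core reaches $v$ by the red arc entering $v$.

A core $K$ is \emph{bad} if its ends are joined by a blue arc. In that case we denote this arc by $a(K)\to b(K)$, and the red arc entering $b(K)$ by $c(K)\to b(K)$. Note that $c(K)$ is an inner vertex of $K$, and that distinct bad cores have distinct vertices $c(K)$. Let $D$ be the digraph on the bad cores with an arc from $K$ to $L$ whenever $c(K)=a(L)$. It has no loops, and its in-degrees and out-degrees are at most $1$.

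\begin{lemma}\label{lem:noodd}
The $2$-factors and their orientations can be chosen so that $D$ has no odd cycle.
\end{lemma}

\begin{proof}
Choose them so that the number of bad cores is minimum. Suppose that $K_0K_1\cdots K_{m-1}$ is an odd cycle of $D$, so $m\geq 3$. Put $a_i=a(K_i)$ and $b_i=b(K_i)$, with indices modulo $m$. The arcs $a_i\to b_i$ are blue and the arcs $a_{i+1}\to b_i$ are red.

Interchanging the colours of these $2m$ arcs would give another pair of oriented $2$-factors. The core $K_i$ would be replaced by one with ends $a_i$ and $b_{i+1}$, and every other core would be unchanged and keep its status. By minimality, all $m$ new cores would be bad. The new blue arc leaving $a_i$ enters $b_{i-1}\neq b_{i+1}$, so there must be a blue arc $b_{i+1}\to a_i$, and this is not one of the recoloured arcs. Thus, in the original colouring,
\[
a_{i+1}\to b_{i+1}\to a_i\to b_i\quad\text{is blue and}\quad a_{i+1}\to b_i\quad\text{is red, for every $i$.}
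\]
We have shown that, for any minimum choice and any odd cycle of $D$,
\begin{itemize}
\item[$(*)$] the ends of its cores form the vertex set of a blue cycle $Z$, and for each of these cores $K$ the vertex $c(K)$ is three steps before $b(K)$ on $Z$.
\end{itemize}

Now reverse all the blue cycles $Z$ that arise in this way. This changes neither the cores nor which of them are bad, so the new choice is again minimum. Suppose that its digraph has an odd cycle. The blue cycle given by $(*)$ is one that we reversed, since otherwise the same odd cycle was present in $D$. In the notation above, the cores of the odd cycle are therefore the $K_i$, and now $b(K_{i+1})=a_{i+1}$. Three steps before $a_{i+1}$ on the reversed cycle is $b_i$, so $(*)$ gives a red arc $b_i\to a_{i+1}$. But this edge is directed from $a_{i+1}$ to $b_i$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo:odd}}]
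By Lemma~\ref{lem:noodd}, we may assume that the components of $D$ are directed paths and even cycles. Let $A$ consist of every second core of each component, starting with the first core in the case of a path. No arc of $D$ joins two members of $A$, and each bad core outside $A$ has its predecessor in $A$.

Extend each core $K$ by the blue arcs leaving its two ends. The resulting trails $T_K$ have length $2k-1$ and decompose $H$. For $K\in A$, write $a,b,c$ for $a(K),b(K),c(K)$. The trail $T_K$ consists of the cycle $K+ab$ and the blue arc leaving $b$. Traverse this cycle in the other direction, so that $T_K$ becomes the path $K+ab-cb$, with ends $b$ and $c$, extended by the blue arc leaving $b$ and the red arc $c\to b$. Let $L\neq K$ be the core with end $c$. If $L\in A$, then $c\neq a(L)$; so in any case the blue arc leaving $c$ is still an end edge of $T_L$. Let $T_K$ and $T_L$ exchange these two end edges at $c$. As the vertices $c(K)$ are distinct, we can do this for all $K\in A$ at once.

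We obtain a decomposition of $H$ into $n/2$ trails of length $2k-1$, none of which is closed, by Observation~\ref{obs:parity}. Let $v_0v_1\cdots v_{2k-1}$ be the one that comes from $T_K$, and suppose that it is not a path. By the girth condition $v_0=v_{2k-2}$ or $v_1=v_{2k-1}$, so $f=v_1v_{2k-2}$ is one of its end edges.

If $K\in A$, then $f=c(K)b(K)$, but $T_K$ gave this edge away. If $K\notin A$, then $f$ joins the ends of $K$. It is not a red arc received in an exchange, because such an arc enters an end of a core in $A$. So $f$ is blue, $K$ is bad, and $f$ leaves $a(K)$. But $a(K)=c(K')$ for some $K'\in A$, so again $T_K$ gave $f$ away. Hence all the trails are paths.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
M.~Bonamy and T.~J. Perrett, \emph{Gallai's path decomposition conjecture for graphs of small maximum degree}, Discrete Math. \textbf{342} (2019), 1293--1299.

\bibitem{BH}
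F.~Botler and L.~Hoffmann, \emph{Decomposition of $(2k+1)$-regular graphs containing special spanning $2k$-regular Cayley graphs into paths of length $2k+1$}, arXiv:2012.05145.

\bibitem{BJ}
F.~Botler and A.~Jim\'enez, \emph{On path decompositions of $2k$-regular graphs}, Discrete Math. \textbf{340} (2017), 1405--1411; arXiv:1510.02526.

\bibitem{BMOW}
F.~Botler, G.~O. Mota, M.~T.~I. Oshiro and Y.~Wakabayashi, \emph{Decomposing regular graphs with prescribed girth into paths of given length}, European J. Combin. \textbf{66} (2017), 28--36.

\bibitem{BMW}
F.~Botler, G.~O. Mota and Y.~Wakabayashi, \emph{Decompositions of triangle-free $5$-regular graphs into paths of length five}, Discrete Math. \textbf{338} (2015), 1845--1855.

\bibitem{FGK}
O.~Favaron, F.~Genest and M.~Kouider, \emph{Regular path decompositions of odd regular graphs}, J. Graph Theory \textbf{63} (2010), 114--128.

\bibitem{Kotzig}
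A.~Kotzig, \emph{From the theory of finite regular graphs of degree three and four} (in Slovak), \v{C}asopis P\v{e}st. Mat. \textbf{82} (1957), 76--92.

\bibitem{KL}
M.~Kouider and Z.~Lonc, \emph{Path decompositions and perfect path double covers}, Australas. J. Combin. \textbf{19} (1999), 261--274.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{On covering of graphs}, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, 231--236.

\bibitem{Petersen}
J.~Petersen, \emph{Die Theorie der regul\"aren graphs}, Acta Math. \textbf{15} (1891), 193--220.

\end{thebibliography}

\end{document}
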